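# Bosonization with Few Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** One boson per wave vector, the density fluctuation, is too few for a Fermi gas in two or more dimensions. We find how many are needed in the mean-field regime. We first show that the density-only scheme is exact on its own ground: the many-body Hamiltonian, restricted to arbitrary functions of finitely many density modes, has the Bijl–Feynman spectrum in the limit. We then allow $m$ species of boson per wave vector. Up to powers of $m$, the smallest possible error in the correlation energy is $e^{-2\pi\sqrt{3m}}$, in every dimension $d\ge2$ and at every repulsive coupling. Patches on the Fermi surface can do no better than $m^{-2}$. An explicit state with $O(\ln^2N)$ species reaches the energy of the random phase approximation (RPA) with an error that is a negative power of $N$.

## 1. The Density Mode and its Companions

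Setlur [1] keeps one oscillator for each wave vector and postulates, for particles of mass $1/2$,
$$\rho_q=\sqrt{NS_q}\,(b_q+b^\dagger_{-q}),\qquad H_0=\sum_q\frac{q^2}{S_q}\,b_q^\dagger b_q .\tag{1}$$
He computes a propagator and a dielectric function, but gives up the approach because it seems to conflict with the RPA and with the Menikoff–Sharp kinetic energy [2]. We shall see that (1) is the first member of a rapidly converging sequence, and we find the best possible rate.

Work on the torus $(\mathbb R/2\pi\mathbb Z)^d$ with $d\ge2$. Let $B=\{p\in\mathbb Z^d:|p|\le k\}$ and $N=|B|$, and let $\Phi$ be the Slater determinant filling $B$. Put
$$H=H_0+\frac{k^2}{2N}\sum_{q\in\Gamma}V_q\,\rho_q^\dagger\rho_q,\qquad \hat H=\frac{H-\langle\Phi,H\Phi\rangle}{k}.$$
Here $H_0=-\sum_j\Delta_j$ and $\rho_q=\sum_je^{-iq\cdot x_j}$. The set $\Gamma=-\Gamma$ is finite and does not contain $0$, and $V_q=V_{-q}>0$. Constants $c,C>0$ depend only on $d,\Gamma,V$ unless further dependence is indicated.

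Benedikter, Nam, Porta, Schlein and Seiringer [3] bosonized this model with a number of patches that grows as a power of $N$. For $d=3$ it is proved in [4] that $\inf\operatorname{spec}\hat H=E_{\rm RPA}+O(k^{-\alpha})$ for some $\alpha>0$, with $E_{\rm RPA}$ as in (11) below. Christiansen, Hainzl and Nam [5] keep every particle–hole pair instead, and Casadei and Lill [6] treat $d=2$. At the other extreme, Benedikter [7] recently showed that completely delocalized pair operators give about 92% of the correlation energy. We use these theorems only to interpret $E_{\rm RPA}$ as the true value.

### Pair operators

Let $L_q=\{p\in B:p+q\notin B\}$ and $n_q=|L_q|=NS_q$. For $p\in L_q$ let $y_p=p_\perp/k$, where $p_\perp$ is the projection of $p$ on $q^\perp$.

Each coset of $\mathbb Zq$ that meets $B$ contains exactly one point of $L_q$. The $y_p$ therefore fill the unit ball of $q^\perp$ as a lattice of spacing $O(1/k)$, with constant multiplicity outside a boundary layer of width $O(1/k)$. In particular $n_q\asymp k^{d-1}$, and
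$$2p\cdot q+q^2=2k|q|\,\big(\omega(y_p)+O(1/k)\big),\qquad\omega(y)=\sqrt{1-|y|^2}.$$

Let $\mathfrak h$ be $L^2$ of this ball with normalized Lebesgue measure, and let $v\in\mathfrak h$ be the constant function $1$. The distribution of $\omega$ is
$$d\mu=(d-1)\,\omega\,(1-\omega^2)^{(d-3)/2}d\omega .$$
Write $\omega_0=\int\omega\,d\mu$ and $I=\int\omega^{-1}d\mu<\infty$. The sum rule $\sum_{p\in L_q}(2p\cdot q+q^2)=Nq^2$ gives $q^2/S_q\sim2k|q|\omega_0$.

A *species* is a bounded, Riemann integrable function $f$ on the ball. It defines the operator
$$b_q^\dagger(f)=n_q^{-1/2}\sum_{p\in L_q}f(y_p)\,a^\dagger_{p+q}a_p .$$
These creation operators commute with one another, and $b_q(f)\Phi=0$.

Let $\mathcal P$ count the particles outside $B$, and put $\langle f,f'\rangle_N=n_q^{-1}\sum_p\bar f(y_p)f'(y_p)$. The anticommutation relations give the following standard facts [3,5]:
$$\begin{aligned}
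&\|b_q(f)\Psi\|,\ \|b_q^\dagger(f)\Psi\|\le\|f\|_N\,\|(\mathcal P+1)^{1/2}\Psi\|,\\
&[b_q(f),b^\dagger_{q'}(f')]=\delta_{qq'}\langle f,f'\rangle_N+\mathcal E,\qquad\|\mathcal E\Psi\|\le Ck^{1-d}\|f\|_\infty\|f'\|_\infty\|\mathcal P\Psi\|,\\
&[H_0,b_q^\dagger(f)]=b_q^\dagger\big((2p\cdot q+q^2)f\big),\\
&\rho_q^\dagger=\sqrt{n_q}\,\big(b_q^\dagger(v)+b_{-q}(v)\big)+X_q,\qquad\|X_q\Psi\|\le2\|\mathcal P\Psi\|.
\end{aligned}\tag{2}$$
Both $\mathcal E$ and $X_q$ are one-body operators that preserve $\mathcal P$.

Consider the expectation in $\Phi$ of a product of $r$ pair operators, and commute the rightmost annihilator through to $\Phi$. This produces at most $r$ contractions of length $r-2$, and at most $r$ terms containing $\mathcal E$. We bound the latter by (2), using $\mathcal P\le r$, and repeat. The expectation therefore converges to its value for true bosons over $\mathfrak h$.

For Hölder species the convergence is quantitative. Put $|||f|||=\|f\|_{\mathfrak h}+k^{-1/16}\|f\|_{C^{1/4}}$. Each Riemann sum errs by at most $Ck^{-1/8}|||f|||\,|||f'|||$, and there are at most $r^{r/2}$ pairings. Hence
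$$|\text{fermionic expectation}-\text{bosonic expectation}|\le(Cr)^{r/2}\,k^{-1/8}\prod_{i=1}^r|||f_i|||.\tag{3}$$

By (2), the matrix elements of $\hat H$ between fixed polynomials in the $b^\dagger$, applied to $\Phi$, converge to those of $\sum_{\{q,-q\}}2|q|\,h(g_q)$. Here $g_q=V_q/(4\omega_0)$ and, with $\pm$ standing for $\pm q$,
$$h(g)=\sum_\pm\big[b_\pm^\dagger\,\omega\,b_\pm+g\,b_\pm^\dagger(v)b_\pm(v)\big]+g\big[b_+^\dagger(v)b_-^\dagger(v)+b_-(v)b_+(v)\big].\tag{4}$$
The symbol $b^\dagger Ab$ denotes the second quantization of an operator $A$ on $\mathfrak h$.

For each $q$, choose finitely many species that are linearly independent in $\mathfrak h$, and call their span $W_q$. Minimize $\langle\hat H\rangle$ over all polynomials of degree at most $D$ in the corresponding $b_q^\dagger$, applied to $\Phi$. Let $k\to\infty$ and then $D\to\infty$, and call the result $E(W)$. For fixed $D$ the Gram matrix converges to a positive definite limit, so
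$$E(W)=\sum_{\{q,-q\}}2|q|\,\inf\big\{\langle h(g_q)\rangle:\ \text{normalized states in the Fock space over }W_q\oplus W_{-q}\big\}.\tag{5}$$

### The density alone

For the density we need no restriction to polynomials. For each pair $\pm q$ in $\Gamma$ take the two real variables
$$\sqrt{2/n_q}\,\sum_j\cos q\cdot x_j,\qquad\sqrt{2/n_q}\,\sum_j\sin q\cdot x_j,$$
and call the resulting vector $\xi=(\xi_\alpha)$. Let $F$ be any smooth complex function. Since $\Phi$ is an eigenfunction of $H_0$ and is real up to a constant phase, integration by parts gives
$$\langle F\Phi,\hat HF\Phi\rangle=\mathbb E\Big[\frac1k\sum_{\alpha,\beta}\Theta_{\alpha\beta}\,\overline{\partial_\alpha F}\,\partial_\beta F+|F|^2\sum_\alpha|q_\alpha|\,g_\alpha^N(\xi_\alpha^2-1)\Big].\tag{6}$$
Here $\mathbb E$ is expectation under $|\Phi|^2$, $g_\alpha^N\to g_{q_\alpha}$, and $\Theta_{\alpha\beta}=\sum_j\nabla_j\xi_\alpha\cdot\nabla_j\xi_\beta$.

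The first term of (6) is the current-algebra kinetic energy on functions of the density [2]. It carries the weight $|\Phi|^2$, which the expansion about uniform density in [1] omits.

We have $0\le\Theta\le Ck$. Moreover, $\Theta$ equals $\operatorname{diag}(Nq^2/n_q)$ plus a bounded linear combination of the $k^{1-d}\rho_l$ with $0\ne l\in\Gamma+\Gamma$.

To control every $F$ we need a local limit theorem: *for any finite set of modes, the probability density of $\xi$ converges uniformly to the standard Gaussian density.*

By (2) the moments converge. Thus $f_N(\theta)=\mathbb Ee^{i\theta\cdot\xi}$ converges pointwise to $e^{-|\theta|^2/2}$, and it suffices to prove convergence in $L^1$. Write $\theta\cdot\xi=\sum_j\phi(x_j)$, so that $\|\phi\|^2\asymp k^{1-d}|\theta|^2$. Put $U=e^{i\phi}$, with Fourier coefficients $\hat U_l$.

The function $\phi/\|\phi\|$ ranges over a compact set of nonconstant trigonometric polynomials. At every point some directional derivative of order at least two is nonzero. Compactness and van der Corput's lemma [8] give
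$$|\hat U_l|\le C\|\phi\|^{-\gamma}$$
for some $\gamma>0$. This is uniform in $l$, because a linear phase does not affect those derivatives. Combining it with Taylor expansion at $\phi=0$ and compactness gives $1-|\hat U_0|^2\ge c\min(1,\|\phi\|^2)$.

Let $P$ be the Fermi projection, so that $f_N$ is the determinant of $PUP$ on the range of $P$. Counting cosets gives $n_l\ge N/(2k+1)$ for every $l\ne0$. Therefore
$$|f_N|^2=\det\big(1-PU^\dagger(1-P)UP\big)\le e^{-\sum_{l\neq0}n_l|\hat U_l|^2}\le e^{-c\min(|\theta|^2,\,k^{d-1})}.$$
Hadamard's inequality also gives $|f_N|\le(CN\|\phi\|^{-2\gamma})^{N/2}$. This is at most $\|\phi\|^{-\gamma N/2}$ once $\|\phi\|^\gamma\ge CN$.

Use the first bound up to this polynomial threshold and the second beyond it. Convergence in $L^1$ follows.

Apply the local limit theorem to the modes in $\Gamma\cup(\Gamma+\Gamma)$ other than $0$. Conditionally on $\xi$ in a fixed ball, the additional modes are then bounded with probability as close to one as we wish. Since $\Theta\ge0$, it follows that
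$$k^{-1}\mathbb E[\Theta\mid\xi]\ge(1-o(1))\operatorname{diag}(2|q|\omega_0)$$
uniformly on that ball. The candidate limit of (6) is thus the following form, with Gaussian measure $d\gamma_0$:
$$Q(F)=\int\sum_\alpha|q_\alpha|\Big[2\omega_0|\partial_\alpha F|^2+g_{q_\alpha}(\xi_\alpha^2-1)|F|^2\Big]d\gamma_0 .$$
For $F\in C_c^\infty$, (6) converges to $Q(F)$. This bounds the limit superior of every min–max value by the corresponding eigenvalue of $Q$.

For the reverse bound take smooth cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $|\xi|\le A$ and $\chi_1=0$ on $|\xi|\ge2A$.

- Replacing $F$ by the pair $(\chi_1F,\chi_2F)$ changes (6) by at most $CA^{-2}\|F\Phi\|^2$.
- On $\chi_2F$, the form is at least $cA^2-C$ times the squared norm, because every $g_q$ is positive.
- On $\chi_1F$, the norm is the Gaussian norm up to a factor $1+o(1)$. After adding a constant multiple of the squared norm to both forms, (6) is at least $1-o(1)$ times $Q$.

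Apply the min–max principle, and let $k\to\infty$ and then $A\to\infty$. Since $Q$ is a sum of harmonic oscillators, we obtain the following.

**Result 1.** *Every min–max value of $\hat H$ on the states $F(\xi)\Phi$ converges to the corresponding eigenvalue of*
$$\sum_{q\in\Gamma}|q|\,\big(2\Omega_q\,d_q^\dagger d_q+\Omega_q-\omega_0-g_q\big),\qquad\Omega_q=\sqrt{\omega_0^2+2g_q\omega_0}.\tag{7}$$

The kinetic part of $Q$ is exactly (1), so the ansatz and the current algebra are consistent. In the notation of [1], the dispersion is $\omega^2=\omega_0^2+2\rho_0v_qS_q\omega_0$; the formula printed there lacks the factor $S_q$.

The ground energy $E_1$ of (7) is the value that Gaskell [9] obtained heuristically from a Jastrow factor. It equals (5) for $W_q=\mathbb Cv$. Result 1 says that no nonlinear function of these densities improves on it.

### The propagator

For $W_q=\mathbb Cv$, the bosonic minimizer is
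$$\exp\Big(-\sum_{\{q,-q\}}\kappa_q\,b_q^\dagger(v)b_{-q}^\dagger(v)\Big)|0\rangle,\qquad\kappa_q=\frac{\Omega_q-\omega_0}{\Omega_q+\omega_0}.$$
Its occupation numbers are $s_q=\kappa_q^2/(1-\kappa_q^2)$. Truncate it at degree $D$ and apply it to $\Phi$.

For bounded $u$, the operator $\sum_pu(p)a_p^\dagger a_p$ obeys the third relation in (2), with multiplier $u(p+q)-u(p)$. As $k\to\infty$ and then $D\to\infty$, its expectation therefore exceeds the free value by
$$\sum_q\frac{s_q}{n_q}\sum_{p\in L_q}\big(u(p+q)-u(p)\big)+o(1)\|u\|_\infty .$$
After adding the terms $q$ and $-q$, we may replace $L_q$ by $B$. Thus $G(x)=\sum_p\langle a_p^\dagger a_p\rangle e^{ip\cdot x}$ satisfies
$$G(x)=G_0(x)\Big[1-\sum_{q\in\Gamma}\frac{1-\cos q\cdot x}{4NS_q}\Big(\frac{\Omega_q}{\omega_0}+\frac{\omega_0}{\Omega_q}-2\Big)\Big]+o(1).\tag{8}$$
The error is measured in the $\ell^1$ norm of the Fourier coefficients, in which the displayed correction is of order one. This is the equal-time propagator of the best one-species state. The position-dependent exponent in [1] contains only one of the two frequency ratios.

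### All species and the dielectric function

Fix $g=g_q$. We solve (4) through Chandrasekhar's equation [10],
$$\frac1{a(\omega)}=1+g\int\frac{a(\omega')\,d\mu(\omega')}{\omega+\omega'}.$$
The nondecreasing functions with values in $[a_0,1]$, where $a_0=(1+gI)^{-1}$, form a compact convex subset of $L^1(\mu)$. The equation defines a continuous map of this set into itself, so Schauder's theorem gives a solution. It is Hölder continuous of order $1/2$, because $\int\omega^{-3/2}d\mu<\infty$.

Define an operator on $\mathfrak h$ by the kernel
$$K(\omega,\omega')=\frac{g\,a(\omega)\,a(\omega')}{\omega+\omega'}.$$
It is a positive operator with trace at most $gI/2$. Since $Kv=1-a$, Schur's test gives $\|K\|\le1-a_0<1$. Also
$$\omega K+K\omega=g\,|(1-K)v\rangle\langle(1-K)v| ,$$
which is the Riccati equation of ring coupled-cluster theory [11].

Put $M=(1-K)^{-1}\omega(1-K)^{-1}$. The Riccati equation is equivalent to $(1+K)M(1+K)=\omega+2g|v\rangle\langle v|$. Adding and subtracting the definition of $M$ gives
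$$M+KMK=\omega+g|v\rangle\langle v|,\qquad MK+KM=g|v\rangle\langle v| .$$
We can now complete the square, as in [5]. With $c_\pm=b_\pm+Kb_\mp^\dagger$,
$$h(g)=-g\kappa+\sum_\pm c_\pm^\dagger Mc_\pm,\qquad\kappa=\langle v,Kv\rangle .\tag{9}$$

We shall need
$$c\,\omega\le M\le C\,\omega .\tag{10}$$
The upper bound follows from $M\le\omega+g|v\rangle\langle v|\le(1+gI)\omega$. For the lower bound, $\omega^{1/2}K\omega^{-1/2}$ has Hilbert–Schmidt norm at most $gI$. Hence $\|\omega^{1/2}(1-K)f\|\le(1+gI)\|\omega^{1/2}f\|$, which is the claim.

To identify $-g\kappa$, set $\Delta(z)=1+g\int a\,d\mu/(z+\omega)$. Partial fractions and the equation for $a$ give
$$\Delta(it)\Delta(-it)=1+2g\chi(t),\qquad\chi(t)=\int\frac{\omega\,d\mu}{\omega^2+t^2}.$$
This is the RPA dielectric function at imaginary frequency. The one-species theory replaces $\mu$ by a point mass at $\omega_0$, which is why it has a single pole.

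The function $\ln\Delta$ is analytic for $\operatorname{Re}z>0$ and behaves as $g(1-\kappa)/z$ at infinity. Closing the contour gives $\pi^{-1}\int_0^\infty\ln(1+2g\chi)\,dt=g(1-\kappa)$. Also $\pi^{-1}\int_0^\infty2\chi\,dt=1$. The ground energy with all species is therefore
$$E_{\rm RPA}=\sum_{q\in\Gamma}\frac{|q|}\pi\int_0^\infty\big[\ln(1+2g_q\chi)-2g_q\chi\big]dt .\tag{11}$$

We can now bound the loss from keeping only the density. The one-species energy is $-g\kappa_q$, where $\kappa_q=g(1-\kappa_q)^2/(2\omega_0)$. By the variational principle $\kappa_q\le\kappa$.

Put $J=\iint d\mu\,d\mu'/(\omega+\omega')$. The function $a$ increases, while $1/(\omega+\omega')$ decreases in each variable. Two applications of Chebyshev's integral inequality give
$$\kappa\le gJ(1-\kappa)^2\le gJ(1-\kappa_q)^2=2\omega_0J\,\kappa_q .$$
The ratio of the two ends tends to one as $g\to0$. So, at every coupling,
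$$\frac{E_1}{E_{\rm RPA}}\ge\frac1{2\omega_0J},$$
and the constant is optimal. It equals $9/(32(1-\ln2))\approx0.917$ for $d=3$, in agreement with the 92% of [7]. For $d=2$ it equals $8/(\pi^2(4-\pi))\approx0.944$.

### A construction with $m$ species

We use nodes of the kind introduced in rational approximation by Newman and Ganelius [12]. Let
$$t_j=\pi\sqrt{4j/3},\qquad\nu(\tau)=\frac{3\tau}{2\pi^2},\qquad\ell(u)=\ln\coth\frac{|u|}2 .$$
Each cell $[t_j,t_{j+1}]$ has $\nu$-mass one. Since $\int_{\mathbb R}\ell=\pi^2/2$,
$$\frac{3t}4\le\int_0^\infty\ell(t-\tau)\,\nu(\tau)\,d\tau\le\frac{3t}4+C\qquad(t\ge0).\tag{12}$$

Take $m\ge2$ and put $S=t_m-\ln m$, $\delta=e^{-S}$ and $p_j=\delta e^{t_j}$. Define
$$R_j(\omega)=\prod_{i\le j}\frac{\omega-p_i}{\omega+p_i},\qquad\varphi_j=\sqrt{2gp_j}\;\frac{a\,R_{j-1}}{\omega+p_j}\quad(1\le j\le m).\tag{13}$$
The $\varphi_j$ are our species.

For $\omega=\delta e^t$ with $0\le t\le S$, we have $-\ln|R_m|=\sum_{j\le m}\ell(t-t_j)$. The function $\ell(u)$ decreases with $|u|$. On each cell not containing $t$, bound $\ell(t-\tau)$ by its value at the endpoint nearer to $t$. The sum then dominates the integral in (12), except for two pieces:

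- The cell containing $t$ contributes at most $\ln m+C$, because it has mass one and $\nu\le C\sqrt m$ there.
- The range $\tau>t_m$ contributes at most $C$, because $t_m-t\ge\ln m$.

Consequently
$$|R_m(\omega)|\le\min\{1,\ Cm(\delta/\omega)^{3/4}\}\qquad(0<\omega\le1).\tag{14}$$

Let $K_m=\sum_{j\le m}|\varphi_j\rangle\langle\varphi_j|$. Apply successively the identity
$$1-\frac{\omega-p}{\omega+p}\cdot\frac{\omega'-p}{\omega'+p}=\frac{2p\,(\omega+\omega')}{(\omega+p)(\omega'+p)} .$$
It gives $K-K_m=R_mKR_m$. In particular $0\le K_m\le K$.

The state $\exp(-\sum_jb_+^\dagger(\varphi_j)b_-^\dagger(\varphi_j))|0\rangle$ is annihilated by $b_\pm+K_mb_\mp^\dagger$. By (9) and (10), its energy exceeds $-g\kappa$ by
$$2\operatorname{tr}\big[M(K-K_m)(1-K_m^2)^{-1}(K-K_m)\big]\le C\,\|\omega^{1/2}R_mKR_m\|_{\rm HS}^2 .$$
Now use $\omega/(\omega+\omega')^2\le(\omega\omega')^{-1/2}$ and (14). The right side is at most
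$$C\Big(\int\omega^{-1/2}R_m^2\,d\mu\Big)^2\le Cm^5\delta^3=Cm^8e^{-2\pi\sqrt{3m}} .\tag{15}$$

### No other choice is better

Let $\Psi$ be any normalized finite-particle state over $W_+\oplus W_-$, with $\dim W_+\le m$. Let $\Pi$ project on the orthogonal complement of $\omega^{1/2}W_+$.

For $e$ in the range of $\Pi$, the operator $b_+(\omega^{1/2}e)$ annihilates $\Psi$. Only the creation part of $c_+$ remains, and $\|b^\dagger(f)\Psi\|\ge\|f\|$. Summing over an orthonormal basis of that range, (9) and (10) give
$$\langle h(g)\rangle_\Psi+g\kappa\ \ge\ c\,\|K\omega^{1/2}\Pi\|_{\rm HS}^2 .\tag{16}$$
The norm on the right is at least the Hilbert–Schmidt distance from $K\omega^{1/2}$ to the operators of rank at most $m$.

Compress to functions of $\omega$ supported in $(0,1/2]$, and use $\ln\omega$ as the variable. On this interval $d\mu\asymp\omega^2\,d\ln\omega$ and $a\asymp1$. Multiplication by positive functions preserves rank. So (16) is bounded below by a constant times
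$$\inf_{\operatorname{rank}Y\le m}\iint_{(0,1/2]^2}\Big|\frac{\omega\,\omega'^{3/2}}{\omega+\omega'}-Y(\omega,\omega')\Big|^2d\ln\omega\;d\ln\omega' .\tag{17}$$

Put $r=m+1$. For $\sigma,\sigma'\in[0,1/r]$ and $1\le i,j\le r$, sample the kernel at
$$x_i=\tfrac12e^{t_i-t_r-\sigma},\qquad x'_j=\tfrac12e^{t_j-t_r-\sigma'}.$$
This gives the matrix $Z_{ij}=x_ix_j'^{3/2}/(x_i+x'_j)$. The inverse of the Cauchy matrix $1/(x_i+x'_j)$ has $(j,i)$ entry
$$\frac{\prod_l(x_i+x'_l)\,\prod_l(x_l+x'_j)}{(x_i+x'_j)\,\prod_{l\ne i}(x_i-x_l)\,\prod_{l\ne j}(x'_j-x'_l)} .$$
Replacing each $x'_l$ by $x_l$ in the numerator costs only a bounded factor, since $|\sigma-\sigma'|\le1/r$. With $\beta_i=\exp\sum_{l\ne i}\ell(t_i-t_l)$ we get
$$|(Z^{-1})_{ji}|\le\frac{C\beta_i\beta_j}{x_j^{1/2}(x_i+x_j)}\le\frac{C\beta_i\beta_j}{(x_ix_j)^{3/4}} .$$

Bound each $\ell(t_i-t_l)$ by the integral of $\ell(t_i-\tau)\nu(\tau)$ over the cell adjacent to $t_l$ on the side of $t_i$. Then (12) gives $\beta_i\le Ce^{3t_i/4}$. It follows that $\|Z^{-1}\|\le Cr\,e^{3t_r/2}$.

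The sampled matrix of $Y$ is singular, so its distance from $Z$ is at least $\|Z^{-1}\|^{-1}$. The $t_j$ are more than $1/r$ apart, so the sampling cells are disjoint. Integrating over $\sigma$ and $\sigma'$ shows that (17) is at least $cr^{-4}e^{-3t_r}$.

Patches fare much worse. Testing (16) against $v$ bounds the error below by
$$c\inf_{w\in W_+}\|\omega^{1/2}(1-a-w)\|^2 .$$
If $W_+$ consists of functions that are constant on $m$ patches and zero elsewhere, each $w$ takes at most $m+1$ values. On $1/4\le\omega\le1/2$ we have $a'\ge c$, and $\mu$ has a bounded positive density. Hence $|1-a-w|\ge c/m$ on at least half the mass of this interval.

Together with (5) and (15), these estimates give our main conclusion.

**Result 2.** *For every $d\ge2$ and every $m\ge1$,*
$$c\,m^{-4}\,e^{-2\pi\sqrt{3m}}\ \le\ \inf_{\dim W_q\le m}E(W)-E_{\rm RPA}\ \le\ C\,m^{8}\,e^{-2\pi\sqrt{3m}} .\tag{18}$$
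*For any scheme with $m$ patches per wave vector, $E(W)-E_{\rm RPA}\ge c\,m^{-2}$.*

An error $\varepsilon$ therefore needs $(1+o(1))\ln^2(1/\varepsilon)/(12\pi^2)$ species, and this many suffice. Requiring the density to be among them costs at most one more.

Root-exponential decay is familiar from Widom's work on Hankel matrices [12], and minimax quadratures are used in numerical RPA calculations [13]. What (18) adds is the optimal rate for fermionic trial states, with a lower bound over all choices of species.

### Finite $N$

The number of species may grow with $N$. Let
$$T=\sum_{\{q,-q\}}\sum_{j\le m}b_q^\dagger(\varphi_j)\,b_{-q}^\dagger(\varphi_j),\qquad\Psi=\sum_{l\le D}\frac{(-T)^l}{l!}\,\Phi ,$$
where $\varphi_j$ is given by (13) with $g=g_q$.

We have $\delta\le p_j\le m$, and both $a$ and $\omega(y)$ are Hölder continuous of order $1/2$. Hence $\|\varphi_j\|_{C^{1/4}}\le e^{C\sqrt m}$. Also $\sum_j\|\varphi_j\|^2\le\operatorname{tr}K$. So $\sum_j|||\varphi_j|||^2\le C$ whenever $m\le c\ln^2k$.

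Expand $\|\Psi\|^2$ and $\langle\Psi,\hat H\Psi\rangle$, and compare with bosons:

- A term free of $X_q$ pairs orders $l$ and $l'$ with $|l-l'|\le1$, and contains at most $2l+2l'+2$ pair operators. The factor $1/(l!\,l'!)$ reduces its error in (3) to $C^{l+1}k^{-1/8}$.
- By (2), $\|T^l\Phi\|/l!\le C^l$. The terms containing $X_q$ therefore contribute at most $C^Dk^{-1/2}$.
- Replacing the lattice pair energies and couplings by their limits costs at most $C^Dk^{-1/8}$.

Both quantities thus agree with their bosonic values up to $C^Dk^{-1/8}$.

In the bosonic state, truncation at order $D$ costs at most $Ce^{-cD}$, uniformly in $m$. Indeed, weighting order $l$ by $z^l$ gives a squared norm that is a product of factors $\det(1-z^2K_m^2)^{-1}$. These stay bounded for some $z>1$, because $0\le K_m\le K$ and $\|K\|<1$. Moreover, $h(g)$ is bounded by a constant times the boson number plus one.

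Choose $D=\lfloor c\ln k\rfloor$ with $c$ small and use (15).

**Result 3.** *There are $c,\alpha>0$ such that, for large $k$ and $2\le m\le c\ln^2k$,*
$$\frac{\langle\Psi,\hat H\Psi\rangle}{\|\Psi\|^2}\le E_{\rm RPA}+Cm^8e^{-2\pi\sqrt{3m}}+Ck^{-\alpha}.$$

With $m=\lfloor c\ln^2k\rfloor$ the whole error is a negative power of $N$. This is the kind of accuracy proved in [3,4] with a power of $N$ patches, and here it is reached with $O(\ln^2N)$ bosons per wave vector. We do not claim a better exponent.

The set $\Gamma$ has been fixed throughout, and the lower bounds are taken after $N\to\infty$. We have not treated the Coulomb gas in infinite volume, nor functions of all density modes at once, which is the fixed-node problem. Within these limits, (1) is the exact theory of the density mode, and (18) measures how much has to be added to it.

## References

1. G. S. Setlur, *Myopic Bosonization*, arXiv preprint (November 1998).
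2. R. Menikoff, J. Math. Phys. **15**, 1138 (1974); R. Menikoff and D. H. Sharp, J. Math. Phys. **18**, 471 (1977).
3. N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, arXiv:1809.01902 and arXiv:2005.08933.
4. N. Benedikter, M. Porta, B. Schlein and R. Seiringer, arXiv:2106.13185, Theorem 1.1, restated here in our units.
5. M. R. Christiansen, C. Hainzl and P. T. Nam, arXiv:2106.11161 and arXiv:2405.01386.
6. G. Casadei and S. Lill, arXiv:2601.00750.
7. N. Benedikter, arXiv:2603.24395. For the second-order analysis see C. Hainzl, M. Porta and F. Rexze, arXiv:1806.11411.
8. E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Chapter VIII.
9. T. Gaskell, Proc. Phys. Soc. **77**, 1182 (1961).
10. S. Chandrasekhar, *Radiative Transfer* (Oxford, 1950).
11. G. E. Scuseria, T. M. Henderson and D. C. Sorensen, arXiv:0810.3433.
12. D. J. Newman, Michigan Math. J. **11**, 11 (1964); T. Ganelius, in *Fourier Analysis and Approximation Theory* (Budapest colloquium, 1976); H. Widom, Trans. Amer. Math. Soc. **121**, 1 (1966).
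13. M. Kaltak, J. Klimeš and G. Kresse, J. Chem. Theory Comput. **10**, 2498 (2014).
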